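\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{rmq}{Remark}
\newtheorem{rmqs}[rmq]{Remarks}
\newenvironment{dem}{\noindent{\bf Proof }}{\hfill$\Box$\medskip}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Vv}{{\mathbb V}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\zz}{{\mathbf z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\supp}{\mathrm{supp}\,}
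\newcommand{\Hess}{\mathrm{Hess}\,}

\begin{document}

\title{\bf Simple Initial Value Representations\\ beyond the Ehrenfest Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small{\bf Abstract}: The simple Initial Value Representation of order $N$ is known to approximate the semiclassical Schr\"odinger propagator with error $\eps^{N+1-\rho}$ up to times $C_T|\ln\eps|$, provided $C_T$ is small. We show that in operator norm the best general constant is exactly $1/(6\lambda)$, where $\lambda$ is the expansion rate of the classical flow. Past this time there is a double well for which no polynomially bounded symbol gives convergence. We then prove that the obstruction is carried by few states. For every confining subquadratic potential and for \emph{every} $C_T$, the bound $\eps^{N+1-\rho}$ holds on a subspace of asymptotically full dimension, once a vanishing proportion of the trajectories is filtered out. The classical dynamics may be integrable, chaotic or mixed.}

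\section{Introduction}

This article is concerned with the long-time approximation, as $\eps\to0$, of the solutions of
\begin{equation}\label{eq:TDSE}
i\eps\partial_t\psi=H^\eps\psi,\qquad H^\eps=-\frac{\eps^2}{2}\Delta+V(x),\qquad \psi(0)\in L^2(\R^d).
\end{equation}
The potential is smooth, real and \emph{subquadratic}: its derivatives of order at least two are bounded. We write $U(t)=e^{-itH^\eps/\eps}$. Let $\kappa^t=(X_t,\Xi_t)$ be the flow of $h(x,\xi)=|\xi|^2/2+V(x)$ and $S_t=\int_0^t(\dot X_s\cdot\Xi_s-h\circ\kappa^s)\,ds$ its action. We fix $\lambda>0$ such that the Jacobian matrix $F_t$ of $\kappa^t$ satisfies
\begin{equation}\label{eq:lambda}
\sup_z\|F_t(z)\|\leq C_0e^{\lambda|t|},\qquad t\in\R .
\end{equation}
One may always take $\lambda=\sup\|\Hess h\|$.

Simple Initial Value Representations are the Fourier Integral Operators (FIOs)
\begin{gather*}
\Ii^\eps(\kappa^t;u;\Theta)\varphi(x)=\frac1{(2\pi\eps)^d}\int_{\R^{2d}}e^{\frac i\eps\Phi}\,u(x,y,\eta)\varphi(y)\,d\eta\,dy,\\
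\Phi=S_t+\Xi_t\cdot(x-X_t)+\frac i2(x-X_t)\cdot\Theta(x-X_t),
\end{gather*}
where $S_t$, $X_t$, $\Xi_t$ and the complex symmetric \emph{spreading matrix} $\Theta$ are evaluated at $(y,\eta)$. This matrix is \emph{admissible} if it is bounded with all its derivatives and $\Re\Theta\geq\Theta_0$ for a constant matrix $\Theta_0>0$. A family of such matrices is \emph{uniformly admissible} if these bounds are uniform.

The main theorem of Rousse \cite{Rousse} provides symbols $u_n(t,y,\eta)$, solutions of transport equations, such that $\Ii^\eps(\kappa^t;\sum_{n\leq N}\eps^nu_n;\Theta)$ is within $C(T)\eps^{N+1}$ of $U(t)$ in operator norm for $|t|\leq T$. For $T=C_T|\ln\eps|$ the bound becomes $C\eps^{N+1-\rho}$, where $\rho$ is small if $C_T$ is small enough. It is natural to ask whether the smallness of $C_T$ can be removed. In operator norm it cannot, and the threshold can be computed.

\medskip
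\textbf{Theorem A }{\it Let $\Theta$ be uniformly admissible and $C_T<1/(6\lambda)$. For every $N$,
\[
\Big\|U(t)-\Ii^\eps\Big(\kappa^t;\sum_{n=0}^N\eps^nu_n;\Theta\Big)\Big\|\leq C\big(\eps e^{6\lambda t}\big)^{N+1},\qquad 0\leq t\leq C_T|\ln\eps| .
\]
There is a double well with $\lambda=1$ for which, at $t=c|\ln\eps|$ with $1/6<c<1/2$, no symbol $u(y,\eta)$ bounded by a power of $1/\eps$ makes $\|U(t)-\Ii^\eps(\kappa^t;u;\Theta)\|$ tend to zero.}
\medskip

Our main result says that the smallness of $C_T$ can be removed after discarding a vanishing proportion of the trajectories and of the states. Let $\Hh_E$ be the spectral subspace of $H^\eps$ for $(-\infty,E]$.

\medskip
\textbf{Theorem B }{\it Assume $\inf V<E<\liminf_{|x|\to\infty}V(x)$ and let $\Theta$ be constant. Let $N\geq0$, $\rho>0$ and $C_T>0$ be arbitrary. There are a subspace $\Hh'_E\subset\Hh_E$ with $\dim\Hh'_E/\dim\Hh_E\to1$ and symbols $\tilde u_n(t,y,\eta)$ such that
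\[
\sup_{0\leq t\leq C_T|\ln\eps|}\Big\|U(t)-\Ii^\eps\Big(\kappa^t;\sum_{n=0}^N\eps^n\tilde u_n;\Theta\Big)\Big\|_{\Hh'_E\to L^2}\leq C\eps^{N+1-\rho}.
\]
On $\{h\leq E\}$ one has $\tilde u_n=u_n$ at all these times, outside a set of initial points whose measure tends to zero.}
\medskip

The symbols $\tilde u_n$ are classical objects. The leading one is
\[
\tilde u_0=u_0\prod_{0\leq j\tau\leq t}b\circ\kappa^{j\tau},
\]
where $\tau$ is a small multiple of $|\ln\eps|$ and $b$ is a cutoff, the \emph{filter}, defined by three inequalities on the matrices $F_s$, $|s|\leq\tau$. The approximation remains one integral over complete trajectories and is never restarted. Theorems \ref{th:norm}, \ref{th:fail} and \ref{th:main} below are more precise versions of Theorems A and B. In particular Theorem \ref{th:norm} covers all subquadratic Hamiltonians $h(x,\xi)$, an extension left open in \cite{Rousse}, and reaches every $C_T<1/(3\lambda)$ with a suitably thawed spreading matrix.

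These FIOs were introduced by Laptev and Sigal \cite{LS}, see also Butler \cite{Butler}. For the related Herman-Kluk propagator, justified in \cite{SR}, Robert \cite{Robert} treated subquadratic Hamiltonians and obtained $C_T<1/(4\lambda)$. Blair \cite{Blair} deduced from this a Van Vleck formula on a shorter logarithmic scale. The constant $1/(6\lambda)$ is the one found by Combescure and Robert \cite{CR} for a single wave packet; Taboada \cite{Taboada} goes past it, with non-Gaussian states, in a normally hyperbolic setting. Our upper bound in Theorem A superposes the expansions of \cite{CR}, as Bily and Robert did in \cite{BilyRobert}.

Tomsovic and Heller \cite{TH} observed numerically that semiclassical propagators stay accurate well after the Ehrenfest time, and discarding troublesome trajectories is an established practice in chemistry \cite{Kay}. For unstable flows, the rigorous results in the literature that reach arbitrary multiples of $|\ln\eps|$ rest, to our knowledge, on uniform hyperbolicity or on curvature conditions; see \cite{AN,Faure,Schubert}. From \cite{AN} we borrow the idea of interlacing the propagator with cutoffs and of expanding to a very high order. Two further ingredients are needed here. Uniform hyperbolicity is replaced by a weak form of the avalanche principle of \cite{GS}, which requires no gap and whose hypotheses follow from Oseledets' theorem. Moreover $u_0$ may be as large as a high power of $1/\eps$, so that the expansion cannot be truncated by estimating absolute values. We prove instead an $L^2$ bound which is uniform in time, for symbols in a tensor algebra of the type studied by Varopoulos \cite{Var}.

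\subsection*{Organisation of the paper and notation}

Section \ref{s:FIO} writes the FIOs as superpositions of wave packets. Section \ref{s:norm} proves Theorem A. The filter is built in Section \ref{s:reg}, the symbolic calculus in Section \ref{s:IPP} and the $L^2$ bound in Section \ref{s:L2}. Theorem B is proved in Section \ref{s:evol}.

We write $z=(y,\eta)$ and $z_t=\kappa^t(z)$. The transpose of $A$ is $A^\dagger$, the dot product is bilinear, and $|Z|$ is the Lebesgue measure of a set $Z$. The Weyl quantization with Planck constant $1$ is $\Op$, and $g_\Theta(w)=e^{-w\cdot\Theta w/2}$. Throughout, $\eps$ is small, and constants are independent of $\eps$, $t$ and $z$.

\section{Fourier Integral Operators and Wave Packets}\label{s:FIO}

In this section and in Theorem \ref{th:norm}, $h$ is any real subquadratic function on $\R^{2d}$ whose flow satisfies \eqref{eq:lambda}, and $H^\eps$ is its semiclassical Weyl quantization. Duhamel's formula for the differentiated Hamilton equations gives, by induction,
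\begin{equation}\label{eq:flow}
|\partial^\alpha_z\kappa^t|\leq C_\alpha e^{|\alpha|\lambda|t|},\qquad|\alpha|\geq1 .
\end{equation}

\begin{defi}[Wave packets]
A {\bf profile} is a smooth map $f:\R^{2d}\to\Ss(\R^d)$, bounded with all its derivatives. We set
\begin{gather*}
[P_t(z)f](x)=e^{\frac i\eps(S_t+\Xi_t\cdot(x-X_t))}f(z)\Big(\frac{x-X_t}{\sqrt\eps}\Big),\\
\Jj_t[f]\varphi=\frac1{(2\pi\eps)^d}\int P_t(z)f\;\varphi(y)\,dz .
\end{gather*}
\end{defi}

Thus $\Ii^\eps(\kappa^t;u;\Theta)=\Jj_t[u(X_t+\sqrt\eps w,z)g_\Theta(w)]$, and $\Jj_0[g_\Theta]={\rm Id}$ for constant $\Theta$. Put
\[
h_z(\zeta)=\eps^{-1}\big[h(z+\sqrt\eps\zeta)-h(z)-\sqrt\eps\,\nabla h(z)\cdot\zeta\big].
\]
The covariance of the Weyl quantization and Hamilton's equations give
\begin{align}
H^\eps P_t(z)f&=P_t(z)\,\Op\big(h(z_t+\sqrt\eps\,\cdot)\big)f,\label{eq:cov}\\
(i\eps\partial_t-H^\eps)P_t(z)f_t&=\eps P_t(z)\big(i\partial_t-\Op(h_{z_t})\big)f_t.\label{eq:packet}
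\end{align}
Remainders will be estimated by two crude bounds. The triangle inequality yields
\begin{equation}\label{eq:crude}
\|\Jj_t[f]\|\leq C\eps^{-d}\sup_z\,\langle z\rangle^{2d+2}\|f(z)\|_{L^2}.
\end{equation}
The second bound needs no decay in $z$ and is proved in Appendix \ref{app}.

\begin{lem}\label{lem:crude}
Let $f$ be a profile and let $\chi\in C_c^\infty(\R^{2d})$ equal $1$ near $0$. Then $\Jj_t[f]$ is the strong limit of $\Jj_t[\chi(z/R)f]$ as $R\to\infty$, and
\[
\|\Jj_t[f]\|\leq C\eps^{-d/4}e^{p\lambda|t|}\sup_z\max_{|\alpha|\leq2d}\|\partial_y^\alpha f(z)\|_*,
\]
where $p$ and the Schwartz seminorm $\|\cdot\|_*$ depend only on $d$.
\end{lem}

Let $\iota\eta=(0,\eta)$ and $\pi_\Theta(x,\xi)=\xi-i\Theta x$. The leading symbol of \cite{Rousse} is
\[
u_0(t,z;\Theta)=(\det Y_t)^{1/2},\qquad Y_t=\pi_\Theta F_t\,\iota ,
\]
with the branch which is continuous and equals $1$ at $t=0$. On the complexification of a real Lagrangian space one has $\Im(\bar x\cdot\xi)=0$, so $\pi_\Theta$ is injective there. Hence $Y_t$ is invertible.

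Let $q_z(\zeta)=\frac12\zeta\cdot\Hess h(z)\zeta$ and let $\mathsf M_t(z)$ solve $i\partial_t\mathsf M_t=\Op(q_{z_t})\mathsf M_t$, $\mathsf M_0={\rm Id}$. These are metaplectic operators \cite[Chapter 4]{Folland}. They map centered Gaussians to centered Gaussians, and
\begin{equation}\label{eq:meta}
\mathsf M_t^{-1}\Op(a)\mathsf M_t=\Op(a\circ F_t),\qquad u_0(t,z;\Theta)\,\mathsf M_t^{-1}g_\Theta=g_{\Theta'}\ \text{ with }\Re\Theta'>0 .
\end{equation}

\section{Frozen and Thawed Gaussians in Operator Norm}\label{s:norm}

Let $\Theta^\circ$ be uniformly admissible and $0\leq r\leq t$. We say that $\Theta$ is obtained by \emph{thawing $\Theta^\circ$ at time $r$} if $g_\Theta$ is proportional to $\mathsf M_t\mathsf M_r^{-1}g_{\Theta^\circ}$. For $r=t$ this means $\Theta=\Theta^\circ$.

\begin{theo}\label{th:norm}
Let $\Theta$ be as above and $\mu=e^{\lambda\max(r,t-r)}$. There are symbols $u_n(z)$, $n\geq1$, independent of $\eps$, with $|\partial^\alpha(u_n/u_0)|\leq C_{n,\alpha}\mu^{6n+2|\alpha|}$, such that for all $N\geq0$ and $\gamma>0$
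\[
\Big\|U(t)-\Ii^\eps\Big(\kappa^t;\sum_{n=0}^N\eps^nu_n;\Theta\Big)\Big\|\leq C_{N,\gamma}(\eps\mu^6)^{N+1}\qquad\text{whenever }\eps\mu^6\leq\eps^\gamma .
\]
At fixed $t$ and $\Theta$, the coefficients of such an expansion of $U(t)$ are unique. For \eqref{eq:TDSE} they are therefore those of \cite{Rousse}.
\end{theo}

The choice $r=t$ gives the first half of Theorem A. The choice $r=t/2$ gives the error $(\eps e^{3\lambda t})^{N+1}$ for every $C_T<1/(3\lambda)$; in that case $\Theta$ need not be uniformly admissible.

\medskip
\begin{dem}
Set $\nu=\sqrt\eps\mu^3$, $m_s=e^{\lambda|s-r|}$, $M_s=\mathsf M_s\mathsf M_r^{-1}$ and $G_s=F_{s-r}(z_r)$ for $0\leq s\leq t$. Call a function or a profile \emph{tame} if all its derivatives $(\mu^{-2}\partial_z)^\alpha$ are bounded uniformly in the parameters. Since $m_s\leq\mu$, $e^{\lambda r}\leq\mu$ and $e^{\lambda s}\leq\mu^2$, \eqref{eq:flow} shows that
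\[
G_s/m_s,\qquad e^{-\lambda s}F_s,\qquad(\partial^\alpha h)(z_s)\quad(|\alpha|\geq2)
\]
are tame. Let $v=u_0(r,z;\Theta^\circ)$ and $\Nn=vM_0$. By \eqref{eq:meta}, $\Nn g_{\Theta^\circ}$ is a Gaussian with value $1$ at the origin, and $vM_tg_{\Theta^\circ}=u_0g_\Theta$.

\emph{Step 1: backward propagation of one packet.} Let $k_s=(h_{z_s}-q_{z_s})\circ G_s$. By \eqref{eq:packet},
\begin{equation}\label{eq:inter}
(i\eps\partial_s-H^\eps)P_s(z)M_sf_s=\eps P_s(z)M_s\big(i\partial_s-\Op(k_s)\big)f_s .
\end{equation}
Taylor's formula gives $k_s=\sum_{l=1}^n\nu^lk_{s,l}+\nu^{n+1}k'_s$ with
\[
k_{s,l}(\zeta)=\frac{\mu^{-3l}}{(l+2)!}\,\nabla^{l+2}h(z_s)[G_s\zeta]^{l+2}.
\]
We have $\mu^{-3l}m_s^{l+2}\leq m_s/\mu$ for $l\geq1$, so $(\mu/m_s)\Op(k_{s,l})$ preserves tame profiles. So does $(\mu/m_s)\Op(k'_s)$, by the integral form of the remainder and the tameness of $\sqrt\eps G_s$. Define
\[
f_{s,0}=g_{\Theta^\circ},\qquad f_{s,j}=i\sum_{l=1}^j\int_s^t\Op(k_{s',l})f_{s',j-l}\,ds',\qquad f_s=\sum_{j=0}^n\nu^jf_{s,j}.
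\]
As $\int_0^t(m_s/\mu)\,ds\leq2/\lambda$, each $f_{s,j}$ is tame. It is independent of $\eps$ and has parity $(-1)^j$ in $w$. Moreover $f_t=g_{\Theta^\circ}$, and $(i\partial_s-\Op(k_s))f_s$ is $\nu^{n+1}m_s/\mu$ times a tame profile.

For a first order derivative $\partial$ in $z$, Duhamel's formula gives
\begin{equation}\label{eq:dM}
\partial M_s=M_s\Op(\beta_s),\qquad\beta_s=-i\int_r^s(\partial q_{z_{s'}})\circ G_{s'}\,ds' .
\end{equation}
The integrand is $e^{\lambda s'}m_{s'}^2$ times a quadratic form with tame coefficients. Hence $\mu^{-4}\beta_s$ and $\mu^{-2}\beta_0$ have tame coefficients. In particular, multiplication by $vM_s$ costs only a fixed power of $\mu$ in the seminorms of Lemma \ref{lem:crude}. For a tame function $a$, we integrate \eqref{eq:inter} in $s$ and $z$ and obtain
\begin{equation}\label{eq:back}
U(t)^*\Ii^\eps(\kappa^t;u_0a;\Theta)=\sum_{j=0}^n\nu^j\Jj_0[a\,\Nn f_{0,j}]+O(\nu^{n+1}\eps^{-p}),
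\end{equation}
with $p$ independent of $n$.

\emph{Step 2: the amplitude at time zero.} We claim that for a tame profile $f$
\begin{equation}\label{eq:ampl}
|\partial_z^\alpha\partial_w^\beta(\Nn f)(w)|\leq C_{\alpha\beta}\,\mu^{2|\alpha|+|\beta|}.
\end{equation}
The coherent state resolution of the identity writes $f(z)$ as an integral of phase-space translates of $g_{\Theta^\circ}$, with a coefficient bounded in $L^1$. The operator $\Nn$ maps these to phase-space translates of $\Nn g_{\Theta^\circ}$, whose modulus is at most $1$. This proves the case $\alpha=\beta=0$.

By \eqref{eq:meta}, $\partial_w\Nn f=\mu\Nn f'$ with $f'$ tame. Differentiating $(\Nn g_{\Theta^\circ})(0)=1$ and using \eqref{eq:dM}, we get
\[
\partial(\Nn f)=\Nn\big(\partial f+\Op(\beta_0)f\big)-\Big[\Nn\big(\partial g_{\Theta^\circ}+\Op(\beta_0)g_{\Theta^\circ}\big)\Big](0)\;\Nn f .
\]
By induction, $\mu^{-2|\alpha|-|\beta|}\partial_z^\alpha\partial_w^\beta\Nn f$ is a finite sum of products $(\Nn f_1)(w)(\Nn f_2)(0)\cdots(\Nn f_l)(0)$ with tame $f_i$. The claim follows.

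\emph{Step 3: pseudodifferential calculus.} Let $\Psi(A)$ be the operator with kernel $(2\pi\eps)^{-d}\int e^{i(x-y)\cdot\eta/\eps}A(x,y,\eta)\,d\eta$. Then $\Jj_0[\Nn f]=\Psi(A)$ with $A=(\Nn f)((x-y)/\sqrt\eps)$. In the variables $\mu x/\sqrt\eps$, $\mu y/\sqrt\eps$, $\mu^2\eta$, the Planck constant becomes $\nu\leq1$, and $A$ is bounded with all its derivatives by \eqref{eq:ampl}. The Calder\'on-Vaillancourt theorem and the usual reduction of amplitudes \cite[Chapter 2]{Martinez} show that $\Psi(A)=O(1)$ and
\[
\Psi(A)=\sum_{|\beta|\leq n}\frac{(i\nu\mu^{-3})^{|\beta|}}{\beta!}\Psi\big(\partial_\eta^\beta\partial_w^\beta(\Nn f)(0)\big)+O(\nu^{n+1}).
\]
Likewise $\Psi(a)=O(1)$ for tame $a(y,\eta)$. Since $\nu\leq\eps^{\gamma/2}$, the factor $\eps^{-p}$ in \eqref{eq:back} is removed by first expanding to a higher order. Thus
\begin{equation}\label{eq:B}
U(t)^*\Ii^\eps(\kappa^t;u_0a;\Theta)=\sum_{j=0}^n\nu^j\Psi(B_ja)+O(\nu^{n+1}),
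\end{equation}
where
\[
B_ja=\sum_{|\beta|+l=j}\frac{(i\mu^{-3})^{|\beta|}}{\beta!}\,\partial_\eta^\beta\big[a\,\partial_w^\beta(\Nn f_{0,l})(0)\big].
\]
The $B_j$ are independent of $\eps$ and preserve tame functions, and $B_0=1$. As $\Nn$ preserves parity, $B_j=0$ for odd $j$. Set $a_0=1$, $a_n=-\sum_{l=1}^nB_{2l}a_{n-l}$ and $u_n=\mu^{6n}a_nu_0$. The estimate is \eqref{eq:B} at order $2N+1$ for $a=\sum_{n\leq N}\nu^{2n}a_n$.

For fixed $t$ and $r$, every $a$ which is bounded with its derivatives is tame. Testing \eqref{eq:B} on coherent states gives $\liminf_{\eps\to0}\|\Ii^\eps(\kappa^t;u_0a;\Theta)\|\geq\sup|a|$. Applied to the first coefficient at which two expansions differ, this proves uniqueness.
\end{dem}

We now show that $1/(6\lambda)$ cannot be improved. Take $d=1$ and
\begin{equation}\label{eq:well}
V(x)=\frac{x^2}2-2\sqrt{1+x^2}+2 .
\end{equation}
Then $|V''|\leq1$, so \eqref{eq:lambda} holds with $C_0=\lambda=1$. The origin is a barrier top with $V(0)=0$ and $V''(0)=-1$. With $y_0=\sqrt8$, we have $V<0$ on $(0,y_0)$, $V(y_0)=0$ and $V'(y_0)>0$.

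\begin{theo}\label{th:fail}
For the potential \eqref{eq:well} there is $c_0>0$ with the following property. Let $t=c|\ln\eps|$ with $1/6<c<1/2$, and let $\Theta^\eps$ be uniformly admissible. Let $u^\eps(x,y,\eta)$ be bounded with all derivatives for each $\eps$, with $|\partial_x^ku^\eps|\leq C_k\eps^{-m-k/2}$ for some $m$ and all $k$. Then
\[
\liminf_{\eps\to0}\|U(t)-\Ii^\eps(\kappa^t;u^\eps;\Theta^\eps)\|\geq c_0 .
\]
\end{theo}

\begin{dem}
Fix $\phi\in C_c^\infty((0,1))$ of norm $1$ and let $\varphi(y)=\eps^{-1/3}\phi((y-y_0)/\eps^{2/3})$. Let $\Pi$ be the spectral projector of $H^\eps$ on $(-\infty,-\eps^{2/3})$. We show that $\Pi U(t)\varphi$ stays away from $0$, whereas $\Pi\,\Ii^\eps\varphi\to0$.

In the variable $s=(y-y_0)/\eps^{2/3}$, the operator $\eps^{-2/3}H^\eps$ converges on $C_c^\infty$ to $H_0=-\frac12\partial_s^2+V'(y_0)s$. As $C_c^\infty$ is a common core, the convergence holds in the strong resolvent sense. Hence
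\[
\liminf\|\Pi U(t)\varphi\|=\liminf\|\Pi\varphi\|\geq c_0:=\|1_{(-\infty,-1)}(H_0)\phi\| .
\]
The Airy transform diagonalizes $H_0$ and maps $\phi$ to a nonzero entire function, so $c_0>0$.

The profile $f=u^\eps(X_t+\sqrt\eps w,z)g_{\Theta^\eps}$ is $O(\eps^{-m})$ in $\Ss$, uniformly in $z$. By \eqref{eq:cov} and $h(z_t)=h(z)$,
\[
\|(H^\eps-h(z))^kP_t(z)f\|\leq C_k\eps^{-m}\big(\sqrt\eps|\nabla h(z_t)|+\eps\big)^k .
\]
For $y\in\supp\varphi$ we have $h(z)\geq\eta^2/2\geq0$. The spectral theorem then gives
\[
\|\Pi P_t(z)f\|\leq C_k\eps^{-m}\vartheta(z)^k,\qquad\vartheta(z)=\frac{\sqrt\eps|\nabla h(z_t)|+\eps}{h(z)+\eps^{2/3}} .
\]
Fix a small $h_0>0$. If $h(z)\geq h_0$, the inequality $|\nabla h|^2\leq C(1+h)$ gives $\vartheta\leq C\sqrt\eps\langle\eta\rangle^{-1}$. If $h(z)\leq h_0$, then $z$ is close to $(y_0,0)$. Since $V'(y_0)\neq0$, we can write $z=\kappa^s(y',0)$ with $|s|\leq1$ and $|y'-y_0|\leq Ch(z)$. The point $(y_0,0)$ lies on the stable manifold of the origin, so $|\kappa^t(y_0,0)|\leq Ce^{-t}$. By \eqref{eq:lambda},
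\[
|\nabla h(z_t)|\leq|z_t|\leq C\big(e^{-t}+h(z)e^t\big),\qquad\text{whence}\qquad\vartheta\leq C\big(\eps^{c-1/6}+\eps^{1/2-c}+\eps^{1/3}\big).
\]
Taking $k$ large and integrating in $z$, we find $\Pi\Jj_t[f]\varphi=O(\eps^\infty)$.
\end{dem}

\section{Regular Trajectories}\label{s:reg}

From now on $h=|\xi|^2/2+V$, the matrix $\Theta$ is constant, and
\[
\inf V<E<E'<\liminf_{|x|\to\infty}V(x).
\]
The set $\Omega=\{h\leq E'\}$ is compact and invariant. Given $C_T>0$ and $0<\delta<1/7$, we put
\begin{equation}\label{eq:param}
\tau=\frac{\delta|\ln\eps|}{(2d+3)\lambda},\qquad K=\Big\lfloor\frac{(2d+3)\lambda C_T}\delta\Big\rfloor,\qquad\sigma=\frac{\lambda}{2(K+1)^2(d_*+2)},
\end{equation}
where $d_*=8d^2(K+2)^2$. Thus $C_T|\ln\eps|<(K+1)\tau$, and $K$ and $\sigma$ do not depend on $\eps$.

Let $A_s(z)=\bigwedge^dF_s(z)$. Let $\omega_0\in\bigwedge^d\R^{2d}$ be a unit $d$-vector representing the vertical space $\Vv=\{0\}\times\R^d$.

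\begin{defi}[Regular point]
A point $z$ is {\bf $\sigma$-regular} if, for all $\theta\in[0,1]$ and all unit $\omega\in\bigwedge^d\R^{2d}$,
\begin{align}
\ln|A_{\theta\tau}(z)\omega|+\theta\ln|A_{-\tau}(z)\omega|&\geq-\sigma\tau,\tag{R1}\\
\ln\|A_{\theta\tau}(z)\|-\theta\ln\|A_{-\tau}(z)\|&\leq\sigma\tau,\tag{R2}\\
\ln\|A_{\theta\tau}(z)\|-\ln|A_{\theta\tau}(z)\omega_0|&\leq\sigma\tau.\tag{R3}
\end{align}
We denote by $\Rr$ the compact set of $\sigma$-regular points of $\Omega$.
\end{defi}

\begin{lem}\label{lem:most}
$|\Omega\setminus\Rr|\to0$ as $\eps\to0$.
\end{lem}

\begin{dem}
It is enough to show that almost every $z\in\Omega$ is $\sigma$-regular for all large $\tau$. We apply Oseledets' theorem \cite{Os} to the flow on $\Omega$ with Lebesgue measure; ergodicity is not required. For almost every $z$ there are a basis $e_1,\dots,e_{2d}$ and exponents $\chi_1\geq\dots\geq\chi_{2d}$ such that
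\[
F_se_i=e^{\chi_is}O_se_i,\qquad\|O_s\|+\|O_s^{-1}\|=e^{o(|s|)}\quad(s\to\pm\infty).
\]
As $F_s$ is symplectic, $e_i$ and $e_j$ are symplectically orthogonal unless $\chi_i+\chi_j=0$, and $\chi_i=-\chi_{2d+1-i}$. Write $\omega=\sum_{|I|=d}\omega_Ie_I$ in the induced basis, and $\chi_I=\sum_{i\in I}\chi_i$. Uniformly in $|s|\leq\tau$ and $\omega\neq0$,
\[
\ln|A_s\omega|=\max_I\big(\chi_Is+\ln|\omega_I|\big)+o(\tau).
\]
Choosing $I$ with $|\omega_I|$ maximal gives (R1). The identity $\max\chi_I=-\min\chi_I$ gives (R2). For (R3) we need an $I$ with $\chi_I$ maximal and $(\omega_0)_I\neq0$.

Let $E^-(z)$ be the span of the $e_i$ with $\chi_i<0$, and suppose that $E^-(z)\cap\Vv=\{0\}$. Then the coordinate forms $e_i^*$ with $\chi_i\geq0$ span $\Vv^*$. Taking symplectic orthogonals, $\Vv$ and the $e_i$ with $\chi_i\leq0$ span $\R^{2d}$. So the $e_i^*$ with $\chi_i>0$ are independent on $\Vv$. We complete them to a basis of $\Vv^*$ by forms with $\chi_i=0$, and this gives the required $I$.

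It remains to see that $Z_0=\{z\in\Omega:E^-(z)\cap\Vv\neq\{0\}\}$ is a null set. This is the classical twist argument, see \cite{Mane}. The space $E^-(z)$ is isotropic, hence contained in a Lagrangian space $L$, and $E^-(z_t)\subset F_tL$. The image by $F_t$ of a frame of $L$ has the form $(Q(t),\dot Q(t))$, with $Q^\dagger\dot Q$ symmetric. Therefore $\dot Q(t_0)$ maps $\ker Q(t_0)$ bijectively onto $({\rm Ran}\,Q(t_0))^\perp$, and $\det Q$ vanishes at $t_0$ to the finite order $\dim\ker Q(t_0)$. Thus $z_t\in Z_0$ only for isolated $t$. By invariance of the measure,
\[
|Z_0|=\int_\Omega|\{t\in[0,1]:z_t\in Z_0\}|\,dz=0 .
\]
\end{dem}

Let $\Oo=\{z:{\rm dist}(z,\Rr)<3\eps^\delta\}$. If $|z-z'|\leq3\eps^\delta$ and $|s|\leq\tau$, then \eqref{eq:flow} gives
\[
\|A_s(z')A_s(z)^{-1}-1\|\leq C\eps^\delta e^{(2d+1)\lambda\tau}\to0 .
\]
Hence all points of $\Oo$ are $2\sigma$-regular for small $\eps$.

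\begin{defi}[Filter]
The {\bf filter} $b$ is the indicator function of $\{{\rm dist}(\cdot,\Rr)\leq2\eps^\delta\}$ convolved with a standard mollifier of radius $\eps^\delta/2$.
\end{defi}

We have $b\in C_c^\infty(\Oo;[0,1])$, $|\partial^\alpha b|\leq C_\alpha\eps^{-\delta|\alpha|}$, and $b=1$ within distance $\eps^\delta$ of $\Rr$.

In what follows $0\leq k\leq K$ and $k\tau\leq t\leq(k+1)\tau$. We set $\tau_j=\tau$ for $j<k$, $\tau_k=t-k\tau$, and
\[
\Gg_k=\{z:z_{j\tau}\in\Oo\text{ for }0\leq j\leq k\}.
\]
Along these trajectories, the image of $\Vv$ expands at nearly the largest possible rate on each time interval.

\begin{lem}\label{lem:aval}
For $z\in\Gg_k$,
\[
|\det Y_t(z)|\geq c\,e^{-2(K+1)^2\sigma\tau}\prod_{j=0}^k\|A_{\tau_j}(z_{j\tau})\| .
\]
\end{lem}

\begin{dem}
Let $\ell(s)=\ln|A_s(z)\omega_0|$ and
\[
\Delta_j(\theta)=\ln\|A_{\theta\tau}(z_{j\tau})\|-\ell(j\tau+\theta\tau)+\ell(j\tau)\geq0 .
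\]
By (R3), $\Delta_0(\theta)\leq2\sigma\tau$. For $j\geq1$ we apply (R1) at $z_{j\tau}$, with $\omega$ proportional to $A_{j\tau}(z)\omega_0$:
\[
\ell(j\tau+\theta\tau)-\ell(j\tau)\geq\theta\big[\ell(j\tau)-\ell((j-1)\tau)\big]-2\sigma\tau .
\]
A symplectic matrix and its inverse have the same singular values, so $\|A_{-\tau}(z_{j\tau})\|=\|A_\tau(z_{(j-1)\tau})\|$. With (R2) we get $\Delta_j(\theta)\leq\theta\Delta_{j-1}(1)+4\sigma\tau$. Hence $\Delta_j\leq2(2j+1)\sigma\tau$ and $\sum_{j\leq k}\Delta_j(\tau_j/\tau)\leq2(K+1)^2\sigma\tau$. Finally $|\det Y_t|\geq c\,e^{\ell(t)}$, because $\pi_\Theta$ is injective on every complexified real Lagrangian space and these spaces form a compact set.
\end{dem}

\section{Multi-Time Symbols and Integration by Parts}\label{s:IPP}

As functions of the initial point, our symbols oscillate on scales far smaller than $\eps$. We regard them instead as slowly varying functions of $k+1$ points $\zz=(z^0,\dots,z^k)$ of phase space, and set
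\[
a^\flat(z)=a(z,z_\tau,\dots,z_{k\tau}).
\]

\begin{defi}[Multi-time symbols]
Let $\|a\|_\otimes$ be the infimum of $\sum_i\prod_j\|a_{ij}\|_\infty$ over all series
\[
a(\zz)=\sum_i\prod_{j=0}^ka_{ij}(z^j)\quad\text{on }\overline\Oo^{k+1},\qquad a_{ij}\in C(\overline\Oo).
\]
The class $\Aa_k$ consists of the $\eps$-dependent smooth functions $a(\zz)$ such that $\|\partial^\alpha a\|_\otimes\leq C_\alpha\eps^{-\delta|\alpha|}$ for all $\alpha$. Those supported in $(\supp b)^{k+1}$ form $\Aa_k^b$. The class $\Dd_k$ consists of the finite sums $\sum c_\alpha(\eps^\delta\partial_\zz)^\alpha$ with $c_\alpha\in\Aa_k$.
\end{defi}

The norm $\|\cdot\|_\otimes$ is a Banach algebra norm which dominates the supremum norm on $\overline\Oo^{k+1}$. So $\Aa_k$ and $\Dd_k$ are algebras, and $\Dd_k$ preserves $\Aa_k^b$. The coefficients below are smooth in $(t,\zz)$, with bounds uniform in $t$. By Fourier series they are continuous in $t$ for $\|\cdot\|_\otimes$, so they can be integrated in $t$.

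We shall integrate by parts with the complex vector fields
\[
D_l=\sum_m(Y_t^{-1})_{ml}\,\partial_{\eta_m},\qquad1\leq l\leq d .
\]
The point of the next lemma is that its exponents do not grow with $K$.

\begin{lem}\label{lem:key}
On $\Gg_k$, the components of $D_lz_{j\tau}$ $(j\leq k)$ and of $D_lz_t$ have the form $a^\flat$ with $a\in\eps^{-\delta}\Aa_k$, and $D_l\ln u_0$ has the form $a^\flat$ with $a\in\eps^{-3\delta}\Aa_k$.
\end{lem}

\begin{dem}
Put $F^j=F_{\tau_j}(z^j)$ and $\Sigma_j=(1+F^jF^{j\dagger})^{-1/2}$. Consider the endomorphism of $\C^{2d(k+2)}$
\[
\Mm(\zz):(v_0,\dots,v_{k+1})\mapsto\Big({\rm pr}_xv_0,\ \big(\Sigma_jv_{j+1}-\Sigma_jF^jv_j\big)_{0\leq j\leq k},\ \pi_\Theta v_{k+1}\Big),
\]
where ${\rm pr}_x(x,\xi)=x$. Each entry of $\Mm$ depends on at most one of the $z^j$. The entries are bounded, since $\|\Sigma_j\|\leq1$ and $\|\Sigma_jF^j\|\leq1$. From \eqref{eq:flow} and the formula $P^{-1/2}=\frac2\pi\int_0^\infty(P+s^2)^{-1}ds$ we get
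\[
\|\partial^\alpha\Sigma_j\|\leq C_\alpha e^{3|\alpha|\lambda\tau},\qquad\|\partial^\alpha\Mm\|\leq C_\alpha e^{4|\alpha|\lambda\tau}.
\]
As $e^{5\lambda\tau}\leq\eps^{-\delta}$, the entries of $\Mm$ and $\Sigma_j$ lie in $\Aa_k$, and those of $\Sigma_j^{-1}=(1+F^jF^{j\dagger})\Sigma_j$ lie in $\eps^{-\delta}\Aa_k$.

The unipotent change of variables $v_{j+1}\mapsto v_{j+1}-F^jv_j$ shows that
\begin{equation}\label{eq:det}
\det\Mm^\flat=\pm\det Y_t\prod_j\det\Sigma_j^\flat .
\end{equation}
The singular values of $F^j$ come in pairs $s,1/s$, so $\det\Sigma_j\geq2^{-d}\|\bigwedge^dF^j\|^{-1}$. By Lemma \ref{lem:aval},
\[
|\det\Mm^\flat|\geq1/R\quad\text{on }\Gg_k,\qquad R=Ce^{2(K+1)^2\sigma\tau}\geq1.
\]
The choice of $\sigma$ in \eqref{eq:param} means that $R^{d_*+2}\leq Ce^{\lambda\tau}$.

On the space of matrices $m$, whose real dimension is at most $d_*$, define $\Gamma(m)=\theta_1(m)\theta_2(R\det m)\,m^{-1}$. Here $\theta_1\in C_c^\infty$ equals $1$ on a fixed ball containing the values of $\Mm$, and $\theta_2\in C^\infty(\C)$ vanishes near $0$ and equals $1$ outside the open unit disc. Cramer's rule gives $|\partial^\beta\Gamma|\leq C_\beta R^{1+|\beta|}$. The Fourier coefficients of $\partial^\beta\Gamma$ on a fixed cube therefore have $\ell^1$ norm at most $C_\beta R^{d_*+2+|\beta|}$. Each Fourier mode, composed with $\Mm$, is a product of unimodular functions of the separate variables $z^j$. Hence $\|(\partial^\beta\Gamma)\circ\Mm\|_\otimes\leq C_\beta R^{d_*+2+|\beta|}$, and by the chain rule
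\[
\|\partial^\alpha(\Gamma\circ\Mm)\|_\otimes\leq C_\alpha R^{d_*+2}\big(Re^{4\lambda\tau}\big)^{|\alpha|}\leq C'_\alpha\eps^{-\delta(1+|\alpha|)} .
\]
Thus $\Gamma\circ\Mm$ has entries in $\eps^{-\delta}\Aa_k$, and $(\Gamma\circ\Mm)^\flat=(\Mm^\flat)^{-1}$ on $\Gg_k$.

The solution of $\Mm^\flat v=(0,\dots,0,\zeta)$ is $v_j=F_{j\tau}\iota Y_t^{-1}\zeta$ for $j\leq k$ and $v_{k+1}=F_t\iota Y_t^{-1}\zeta$. When $\zeta$ is the $l$th basis vector, these are $D_lz_{j\tau}$ and $D_lz_t$. This proves the first assertion. By the chain rule, it also shows that $D_l(c^\flat)=(\tilde D_lc)^\flat$ on $\Gg_k$ for some $\tilde D_l\in\eps^{-2\delta}\Dd_k$. The second assertion follows from the logarithmic derivative of \eqref{eq:det}:
\[
2D_l\ln u_0=\Big[\tr\big((\Gamma\circ\Mm)\tilde D_l\Mm\big)-\sum_j\tr\big(\Sigma_j^{-1}\tilde D_l\Sigma_j\big)\Big]^\flat .
\]
\end{dem}

We abbreviate $\Kk_t[c]=\Ii^\eps(\kappa^t;u_0c;\Theta)$. The following is a long-time version of the integration by parts of \cite{LS,Rousse}.

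\begin{lem}\label{lem:IPP}
There are operators $T_{\alpha,n}\in\eps^{-3n\delta}\Dd_k$ such that, for $c\in\Aa_k^b$,
\[
\Kk_t\big[(x-X_t)^\alpha c^\flat\big]=\sum_{|\alpha|/2\leq n\leq|\alpha|}\eps^n\Kk_t\big[(T_{\alpha,n}c)^\flat\big].
\]
For the monomial $(x-X_t)_l(x-X_t)_m$ one has $(T_{\alpha,1}c)^\flat=-i(D_lX_t)_m\,c^\flat$.
\end{lem}

\begin{dem}
We have $\nabla_\eta\Phi=Y_t^\dagger(x-X_t)$, so $D_l\Phi=(x-X_t)_l$. Since $Y_t$ is the Jacobian matrix of $\eta\mapsto\pi_\Theta z_t$, Piola's identity gives $\sum_m\partial_{\eta_m}\big(u_0^2(Y_t^{-1})_{ml}\big)=0$. One integration by parts therefore yields
\[
\Kk_t\big[(x-X_t)_l(x-X_t)^\beta c^\flat\big]=i\eps\,\Kk_t\Big[(D_l-D_l\ln u_0)\big((x-X_t)^\beta c^\flat\big)\Big].
\]
The support of $c^\flat$ is a compact subset of $\Gg_k$, so Lemma \ref{lem:key} applies. Each use of this identity produces a factor $\eps$, lowers the degree in $x-X_t$ by one or two, and applies to $c$ an element of $\eps^{-3\delta}\Dd_k$. We iterate until the degree is zero.
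\end{dem}

\section{$L^2$ Continuity for Long Times}\label{s:L2}

Let $\phi_z$ be the standard normalized coherent state at $z$, and $\Pi_z$ the orthogonal projector on it. The Bargmann transform $\Bb\psi(z)=(2\pi\eps)^{-d/2}\langle\phi_z|\psi\rangle$ is an isometry into $L^2(\R^{2d})$. The anti-Wick operator
\[
\hat a=\Bb^*a\Bb=(2\pi\eps)^{-d}\int a(z)\Pi_z\,dz
\]
has norm at most $\|a\|_\infty$. For $a\in\Aa_k^b$ we define
\[
W_t(a)=\int a(\zz)\,U(t-k\tau)\Pi_{z^k}U(\tau)\Pi_{z^{k-1}}\cdots U(\tau)\Pi_{z^0}\,\frac{d\zz}{(2\pi\eps)^{d(k+1)}} .
\]
For a product of functions of the separate variables, this integral is a product of unitary and anti-Wick operators. Hence
\begin{equation}\label{eq:W}
\|W_t(a)\|\leq\|a\|_\otimes .
\end{equation}

\begin{lem}\label{lem:exp}
There are operators $L_n(t)\in\eps^{-7n\delta}\Dd_k$ with $L_0=1$, and a number $p$, such that for every $N$
\[
W_t(a)=\sum_{n=0}^N\eps^n\Kk_t\big[(L_n(t)a)^\flat\big]+O\big(\eps^{(N+1)(1-7\delta)-p}\big)
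\]
in operator norm, uniformly for $a$ in bounded subsets of $\Aa_k^b$. The number $p$ does not depend on $N$.
\end{lem}

\begin{dem}
We argue by induction on $k$. Remainders are estimated by \eqref{eq:crude} and $|u_0|\leq Ce^{d\lambda t/2}$, which costs a power of $\eps$ independent of $N$. Call \emph{negligible} a term of the size allowed in the statement.

\emph{Step 1: the time $t=k\tau$.} For $k\geq1$, let $L_n^-$ be the operators obtained at $t=k\tau$ from the previous interval; they act on $z^0,\dots,z^{k-1}$. For $k=0$, let $L_0^-=1$ and $L_n^-=0$ for $n\geq1$. Set
\[
c=\sum_{n\leq N}\eps^nL_n^-a\in\Aa_k^b,\qquad c_z(\zeta)=c(z,z_\tau,\dots,z_{(k-1)\tau},\zeta),
\]
so that $c_z=a$ when $k=0$. We apply the induction hypothesis with $z^k$ frozen and integrate against $(2\pi\eps)^{-d}\Pi_{z^k}dz^k$. Up to a negligible operator,
\[
W_t(a)\varphi=\frac1{(2\pi\eps)^d}\int\widehat{c_z}\,P_t(z)[u_0g_\Theta]\,\varphi(y)\,dz .
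\]
For $k=0$ this is exact, because $\Jj_0[g_\Theta]={\rm Id}$.

On the profile, $\widehat{c_z}$ acts as the anti-Wick operator with Planck constant $1$ and symbol $\zeta\mapsto c_z(z_t+\sqrt\eps\zeta)$. We expand this symbol to order $2N+1$. The remainder is $O(\eps^{(N+1)(1-2\delta)}|\zeta|^{2N+2})$, and for large $z$ it vanishes on $|\zeta|\leq|z|/2$. The Bargmann transform of $g_\Theta$ has Gaussian decay, so the contribution of the remainder is negligible. The term of index $\alpha$ contributes
\[
\frac{\eps^{|\alpha|/2}}{\alpha!}\,\Kk_t\Big[p_\alpha\Big(\frac{x-X_t}{\sqrt\eps}\Big)(\partial_{z^k}^\alpha c)^\flat\Big],
\]
where $p_\alpha$ is a fixed polynomial of degree at most $|\alpha|$, with the parity of $|\alpha|$, and $p_0=1$. The factor $\eps^{|\alpha|/2}p_\alpha$ is a combination of terms $\eps^j(x-X_t)^\beta$ with $2j+|\beta|=|\alpha|$. Lemma \ref{lem:IPP} turns it into integer powers $\eps^n$ with $n\geq|\alpha|/2$. Collecting them gives operators $J_n\in\eps^{-5n\delta}\Dd_k$ acting on $c$, with $J_0=1$. For $n\geq1$, $J_n$ is a sum of operators of the form $T\partial_{z^k}^\alpha$ with $\alpha\neq0$. The lemma thus holds at $t=k\tau$ with
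\begin{equation}\label{eq:jump}
L_n(k\tau)=\sum_{m=0}^nJ_mL^-_{n-m}.
\end{equation}

\emph{Step 2: propagation.} Let $c(t)\in\Aa_k^b$ and $V_2=V(x)-V(X_t)-\nabla V(X_t)\cdot(x-X_t)$. By \eqref{eq:packet},
\[
(i\eps\partial_t-H^\eps)\Kk_t[c^\flat]=\Kk_t\big[i\eps(\partial_tc)^\flat+\varrho\,c^\flat\big],
\]
where
\[
\varrho=i\eps\partial_t\ln u_0-\frac\eps2\tr\,\Theta+\frac12(x-X_t)\cdot\Theta^2(x-X_t)-V_2 .
\]
We expand $V_2$ to order $2N+3$, with a remainder $O(\eps^{N+2}|w|^{2N+4})$, and apply Lemma \ref{lem:IPP}. For $|\alpha|\geq2$, the coefficient $\partial^\alpha V(X_t)$ comes from the element $\partial^\alpha V(X_{t-k\tau}(z^k))$ of $\Aa_k$. With $X_\eta={\rm pr}_xF_t\iota$, the terms of order $\eps$ multiply $c^\flat$ by
\[
\frac i2\tr\big(\dot Y_tY_t^{-1}\big)-\frac12\tr\,\Theta+\frac i2\tr\big[(\Hess V(X_t)-\Theta^2)X_\eta Y_t^{-1}\big].
\]
This vanishes, because $\dot Y_t=-(\Hess V(X_t)-\Theta^2)X_\eta-i\Theta Y_t$. For $n\geq1$ we write the terms of order $\eps^{n+1}$ as $-i\eps^{n+1}(Q_n(t)c)^\flat$. They come from $|\alpha|\leq2n+2$, and
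\[
Q_n(t)\in\eps^{-3(n+1)\delta}\Dd_k\subset\eps^{-6n\delta}\Dd_k .
\]
Define $L_n(t)$ by \eqref{eq:jump} and
\begin{equation}\label{eq:transport}
\partial_tL_n(t)=\sum_{m=1}^nQ_m(t)L_{n-m}(t).
\end{equation}
Since $\tau\leq C\eps^{-\delta}$, induction on $n$ gives $L_n(t)\in\eps^{-7n\delta}\Dd_k$. For $c(t)=\sum_{n\leq N}\eps^nL_n(t)a$, all terms of $(i\eps\partial_t-H^\eps)\Kk_t[c^\flat]$ of order at most $\eps^{N+1}$ cancel. The finitely many others are $\eps$ times negligible terms. As $(i\eps\partial_t-H^\eps)W_t(a)=0$, Duhamel's formula ends the proof.
\end{dem}

The loss $p$ grows with $C_T$, so Lemma \ref{lem:exp} says nothing for small $N$. The next theorem removes this loss.

\begin{theo}\label{th:L2}
Uniformly for $k\tau\leq t\leq(k+1)\tau$ and $c$ in bounded subsets of $\Aa_k^b$,
\[
\big\|\Ii^\eps(\kappa^t;u_0c^\flat;\Theta)\big\|\leq\|c\|_\otimes+O(\eps^{1-7\delta}).
\]
\end{theo}

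\begin{dem}
Fix $t$. Set $a_0=c$ and $a_n=-\sum_{m=1}^nL_m(t)a_{n-m}\in\eps^{-7n\delta}\Aa_k^b$. Choose $N'$ with $(N'+1)(1-7\delta)\geq p+1$ and let $a=\sum_{n\leq N'}\eps^na_n$. Applying Lemma \ref{lem:exp} to each $\eps^{7n\delta}a_n$ at order $N'-n$, and summing, we get $W_t(a)=\Kk_t[c^\flat]+O(\eps)$. We conclude by \eqref{eq:W}.
\end{dem}

\section{Application to Long-Time Evolution}\label{s:evol}

\begin{theo}\label{th:main}
Let $V$ be subquadratic with $\inf V<E<\liminf_{|x|\to\infty}V(x)$, and let $\Theta$ be a constant admissible matrix. Let $N\geq0$, $0<\rho<1$ and $C_T>0$. Take $\delta=\rho/(7N+7)$, and $\tau$, $b$ as in Section \ref{s:reg}. For $0\leq t\leq C_T|\ln\eps|$ and $k=\lfloor t/\tau\rfloor$, set
\[
\tilde u_n(t,\cdot)=u_0\,\big(L_n(t)\,b^{\otimes(k+1)}\big)^\flat,\qquad\tilde U_N(t)=\Ii^\eps\Big(\kappa^t;\sum_{n=0}^N\eps^n\tilde u_n;\Theta\Big).
\]
The following hold as $\eps\to0$, uniformly on this time interval.
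\begin{enumerate}
\item $\tilde u_0=u_0\prod_{j\leq k}b\circ\kappa^{j\tau}$ and $|\tilde u_n|\leq C_n\eps^{-7n\delta}|u_0|$. Outside a subset of $\Omega$ of measure $o(1)$, independent of $t$ and $n$, one has $\tilde u_n=u_n$ on $\Omega$.
\item $\|\tilde U_N(t)\|\leq1+o(1)$ on $L^2(\R^d)$.
\item There is a subspace $\Hh'_E\subset\Hh_E$, independent of $t$, with $\dim\Hh'_E/\dim\Hh_E\to1$ and
\[
\|U(t)\psi-\tilde U_N(t)\psi\|\leq C\eps^{N+1-\rho}\|\psi\|,\qquad\psi\in\Hh'_E .
\]
\end{enumerate}
\end{theo}

\begin{dem}
\emph{The symbols.} The first two claims follow from $L_0=1$ and $L_n\in\eps^{-7n\delta}\Dd_k$. The points $z\in\Omega$ with $z_{j\tau}\notin\Rr$ for some $j\leq K$ form a set of measure at most $(K+1)|\Omega\setminus\Rr|$, which tends to $0$ by Lemma \ref{lem:most}. Near any other point of $\Omega$, the functions $c_n=\tilde u_n/u_0$ start from $(1,0,0,\dots)$ and have no jump at the times $j\tau$. Indeed, every term with $m\geq1$ in \eqref{eq:jump} contains a derivative of the last factor $b$. By \eqref{eq:transport} they solve $\partial_tc_n=\sum_{m\geq1}Q_m^\flat c_{n-m}$. Here $Q_m^\flat$ is the differential operator in $\eta$ produced by the same integrations by parts; it is defined for all $(t,z)$ and involves neither $\eps$ nor the filter. At fixed times, the global solution of these equations gives an expansion of $U(t)$ to all orders, by Step 2 of Lemma \ref{lem:exp} and by Lemma \ref{lem:crude}. By the uniqueness in Theorem \ref{th:norm}, this solution is $u_n/u_0$.

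\emph{The filtered propagator.} Let
\[
W(t)=W_t(b^{\otimes(k+1)})=U(t-k\tau)\,\hat b\,\big(U(\tau)\hat b\big)^k .
\]
We apply Lemma \ref{lem:exp} at an order $N'\geq N$ so large that its remainder is $O(\eps^{N+1})$. By Theorem \ref{th:L2}, the term of index $n$ has norm $O(\eps^{n(1-7\delta)})$. Dropping the terms with $N<n\leq N'$, we obtain
\begin{equation}\label{eq:filtered}
\|W(t)-\tilde U_N(t)\|\leq C\eps^{(N+1)(1-7\delta)}=C\eps^{N+1-\rho}.
\end{equation}
Since $\|W(t)\|\leq1$, the second assertion follows.

\emph{The subspace.} We use two standard consequences of the semiclassical functional calculus \cite[Chapters 8 and 9]{DS}, Weyl's law and localization in energy:
\begin{equation}\label{eq:weyl}
c\,\eps^{-d}\leq\dim\Hh_E<\infty,\qquad\|1_{\R^{2d}\setminus\Omega}\,\Bb\psi\|=O(\eps^\infty)\|\psi\|\quad(\psi\in\Hh_E).
\end{equation}
Let $Z=\Omega\cap\{b\neq1\}$ and let $Z'$ be its open $\eps^\delta$-neighbourhood. Then $Z'$ does not meet $\Rr$ and lies within $\eps^\delta$ of the compact set $\Omega$. By Lemma \ref{lem:most}, $|Z'|\to0$. The operator $\mathsf T=\widehat{1_{Z'}}$ satisfies $0\leq\mathsf T\leq1$ and $\tr\,\mathsf T=(2\pi\eps)^{-d}|Z'|$. The span $\mathcal E$ of its eigenvectors with eigenvalue larger than $1/2$ therefore has dimension $o(\eps^{-d})$. We define
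\[
\Hh'_E=\{\psi\in\Hh_E:\ U(j\tau)\psi\perp\mathcal E\ \text{ for }0\leq j\leq K\}.
\]
Its codimension in $\Hh_E$ is at most $(K+1)\dim\mathcal E=o(\dim\Hh_E)$.

The kernel of $\Bb\Bb^*$ has modulus $(2\pi\eps)^{-d}e^{-|z-z'|^2/4\eps}$. As $\delta<1/2$, Schur's test gives
\[
\|1_Z\Bb(1-\mathsf T)\|\leq\|1_Z\,\Bb\Bb^*\,1_{\R^{2d}\setminus Z'}\|=O(\eps^\infty).
\]
Every $\psi\perp\mathcal E$ equals $(1-\mathsf T)\psi'$ with $\|\psi'\|\leq2\|\psi\|$, so $\|1_Z\Bb\psi\|=O(\eps^\infty)\|\psi\|$. Now $0\leq1-b\leq1_Z+1_{\R^{2d}\setminus\Omega}$, and $\Hh_E$ is invariant under $U$. With \eqref{eq:weyl} we get
\[
\|(1-\hat b)U(j\tau)\psi\|=O(\eps^\infty)\|\psi\|,\qquad\psi\in\Hh'_E,\quad0\leq j\leq K .
\]
We remove the factors $\hat b$ from $W(t)\psi$ one at a time, starting from the right. This gives $W(t)\psi=U(t)\psi+O(\eps^\infty)\|\psi\|$, and \eqref{eq:filtered} completes the proof.
\end{dem}

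\begin{rmqs}$ $
\begin{enumerate}
\item By the last two assertions, every orthonormal basis $(\psi_j)$ of $\Hh_E$ satisfies
\[
\frac1{\dim\Hh_E}\sum_j\ \sup_{0\leq t\leq C_T|\ln\eps|}\|U(t)\psi_j-\tilde U_N(t)\psi_j\|^2\to0 .
\]
This holds already for $N=0$, that is, with the filtered prefactor alone.
\item Letting $C_T\to\infty$ and $\rho\to0$ slowly with $\eps$, one obtains a time $T(\eps)$ with $T(\eps)/|\ln\eps|\to\infty$ up to which the third assertion holds with error $\eps^{N+1-o(1)}$.
\item One cannot take $\Hh'_E=\Hh_E$ in general. The states $\varphi$ in the proof of Theorem \ref{th:fail} satisfy $\|(H^\eps)^k\varphi\|=O(\eps^{2k/3})$, so they belong to $\Hh_E$ up to $O(\eps^\infty)$ for every $E>0$.
\item Oseledets' theorem provides no rate, and we have none for the proportions of discarded states and trajectories. We do not know whether the filter can be omitted, nor whether a statement of this generality holds up to a power of $1/\eps$.
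\end{enumerate}
\end{rmqs}

\appendix
\section{A Crude Bound for Oscillatory Integrals}\label{app}

We prove Lemma \ref{lem:crude} by a variant of Hwang's method \cite{Hwang}, which is also used in \cite{Rousse}. Since $\partial_{y_j}S_t=-\eta_j+\partial_{y_j}X_t\cdot\Xi_t$, we have $(\eta_j-i\eps\partial_{y_j})P_t(z)f=P_t(z)\Lambda_jf$, where
\[
\Lambda_j=\sqrt\eps\,\partial_{y_j}\Xi_t\cdot w+i\sqrt\eps\,\partial_{y_j}X_t\cdot\nabla_w-i\eps\partial_{y_j}.
\]
Let $\varphi_\eta=(1+|\eta+i\eps\nabla|^2)^{-d}\varphi$. By Plancherel's formula, $\int\|\varphi_\eta\|^2d\eta=C_d\|\varphi\|^2$. If $f$ has compact support in $z$, integration by parts in $y$ gives
\[
\Jj_t[f]\varphi=\frac1{(2\pi\eps)^d}\int P_t(z)\tilde f\;\varphi_\eta(y)\,dz,\qquad\tilde f=\Big(1+\sum_j\Lambda_j^2\Big)^df .
\]
If $A$ bounds a sufficiently high Schwartz seminorm of $\tilde f(z)$ for all $z$, then
\[
\big|\big\langle P_t(z)\tilde f\,\big|\,P_t(z')\tilde f\big\rangle\big|\leq CA^2\eps^{d/2}\Big\langle\frac{z_t-z'_t}{\sqrt\eps}\Big\rangle^{-2d-1}.
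\]
Since $\kappa^t$ preserves volume, Schur's test yields
\[
\Big\|\int P_t(z)\tilde f\;c(z)\,dz\Big\|\leq CA\eps^{3d/4}\|c\|_{L^2(\R^{2d})} .
\]
With $c(z)=\varphi_\eta(y)$ and \eqref{eq:flow}, this is the stated bound. For a general profile, we apply it to $(\chi(z/R')-\chi(z/R))f$ with $R'\geq R$. Only the values of $c$ on $|z|\geq R/C$ are then involved, and their $L^2$ norm tends to zero. This proves the strong convergence, and the bound passes to the limit.

\begin{thebibliography}{99}\small
\bibitem{AN} N. Anantharaman, S. Nonnenmacher, Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold, Ann. Inst. Fourier 57 (2007).
\bibitem{BilyRobert} J. M. Bily, D. Robert, The semi-classical Van Vleck formula. Application to the Aharonov-Bohm effect, in \emph{Long Time Behaviour of Classical and Quantum Systems}, World Scientific, 2001.
\bibitem{Blair} M. D. Blair, The Van Vleck formula on Ehrenfest time scales and stationary phase asymptotics for frequency-dependent phases, arXiv:2012.13034.
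\bibitem{Butler} J. Butler, Global $h$ Fourier integral operators with complex-valued phase functions, Bull. London Math. Soc. 34 (2002).
\bibitem{CR} M. Combescure, D. Robert, Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow, Asymptot. Anal. 14 (1997).
\bibitem{DS} M. Dimassi, J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit}, Cambridge University Press, 1999.
\bibitem{Faure} F. Faure, Semi-classical formula beyond the Ehrenfest time in quantum chaos. (I) Trace formula, Ann. Inst. Fourier 57 (2007).
\bibitem{Folland} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.
\bibitem{GS} M. Goldstein, W. Schlag, H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions, Ann. of Math. 154 (2001).
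\bibitem{Hwang} I. L. Hwang, The $L^2$-boundedness of pseudodifferential operators, Trans. Amer. Math. Soc. 302 (1987).
\bibitem{Kay} K. G. Kay, Semiclassical propagation for multidimensional systems by an initial value method, J. Chem. Phys. 101 (1994).
\bibitem{LS} A. Laptev, I. M. Sigal, Global Fourier integral operators and semiclassical asymptotics, Rev. Math. Phys. 12 (2000).
\bibitem{Mane} R. Ma\~n\'e, On the topological entropy of geodesic flows, J. Differential Geom. 45 (1997).
\bibitem{Martinez} A. Martinez, \emph{An Introduction to Semiclassical and Microlocal Analysis}, Springer, 2002.
\bibitem{Os} V. I. Oseledets, A multiplicative ergodic theorem. Lyapunov characteristic numbers for dynamical systems, Trans. Moscow Math. Soc. 19 (1968).
\bibitem{Robert} D. Robert, On the Herman-Kluk semiclassical approximation, Rev. Math. Phys. 22 (2010), arXiv:0908.0847.
\bibitem{Rousse} V. Rousse, Semiclassical simple initial value representations, arXiv:0904.0387.
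\bibitem{Schubert} R. Schubert, Semiclassical wave propagation for large times, arXiv:0705.0134.
\bibitem{SR} T. Swart, V. Rousse, A mathematical justification for the Herman-Kluk propagator, Comm. Math. Phys. 286 (2009).
\bibitem{Taboada} R. Taboada, Long-time propagation of coherent states in a normally hyperbolic setting, arXiv:2602.22834.
\bibitem{TH} S. Tomsovic, E. J. Heller, Semiclassical dynamics of chaotic motion: unexpected long-time accuracy, Phys. Rev. Lett. 67 (1991).
\bibitem{Var} N. Th. Varopoulos, Tensor algebras and harmonic analysis, Acta Math. 119 (1967).
\end{thebibliography}

\end{document}
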